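\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Sm}{\mathcal S}
\newcommand{\leb}{\mathcal L^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{Dom}
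\DeclareMathOperator{\lines}{Lines}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[A short proof of metric differentiation]{A short proof of metric differentiation for differentiability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the metric differentiation theorem of Cheeger, Kleiner and Schioppa, including the description of blow-ups and the case of maps into arbitrary metric spaces. The proof starts from the definition of a differentiability space and does not use the structure theory of Bate and Schioppa.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the first order behavior of a Lipschitz map from a differentiability space into a metric space. That behavior is described by the metric differentiation theorem of Cheeger, Kleiner and Schioppa \cite{CKS}, whose three parts are Theorems \ref{thm:norms}, \ref{thm:curves} and \ref{thm:blowup} below. We prove all three from the definition of a differentiability space, quoting only classical results of analysis. We first give the background and the statements. Earlier proofs, and the sources of the ideas used here, are discussed at the end of the introduction.

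\subsection*{Metric differentiation for $\R^n$}
A Lipschitz map $F$ from $\R^n$ to a metric space has no derivative in the usual sense. Nevertheless, Ambrosio \cite{Amb} for $n=1$ and Kirchheim \cite{Kir} in general showed that near almost every point the pseudometric $\varrho(x,y)=d(F(x),F(y))$ is given to first order by a seminorm. When $\R^n$ is replaced by a differentiability space, the seminorm lives on the measurable tangent bundle, and it describes $\varrho$ along a distinguished family of curves.

\subsection*{Differentiability spaces}
Let $(X,d)$ be a complete separable metric space with a Radon measure $\mu$. For a pseudometric $\varrho$ on $X$ and a function $f$, let $\Lip_\varrho f(x)$ and $\lip_\varrho f(x)$ be the upper and lower limits, as $r\to0$, of
\[
r^{-1}\sup\{|f(y)-f(x)| : \varrho(x,y)\le r\}.
\]
We omit the subscript when $\varrho=d$. A \textbf{chart} is a Borel set $U\subset X$ together with a Lipschitz map $\phi:X\to\R^N$ with two properties. First, $\|\xi\|_x^*=\Lip(\xi\circ\phi)(x)$ is a norm on $(\R^N)^*$ for a.e.\ $x\in U$. Second, for each Lipschitz $f:X\to\R$ and a.e.\ $x\in U$ there is $df_x\in(\R^N)^*$ with
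\begin{equation}\label{eq:taylor}
f(y)-f(x)=df_x\bigl(\phi(y)-\phi(x)\bigr)+o(d(x,y)).
\end{equation}
Then $df$ is Borel and $\|df_x\|_x^*=\Lip f(x)$. One calls $(X,\mu)$ a \textbf{differentiability space} if countably many charts cover almost all of it \cite{Che,Kei}.

From now on $(U,\phi)$ is a chart in such a space. We identify $T_xX$ with $\R^N$, and write $\|\cdot\|_x$ for the norm dual to $\|\cdot\|_x^*$. We also fix a \textbf{compatible pseudometric} $\varrho$, meaning that $\varrho\le C_\varrho d$ for some constant $C_\varrho$. The examples to keep in mind are $d$ itself and the pullback of a metric by a Lipschitz map.

\subsection*{The canonical seminorms}
Choose a dense sequence $(x_i)$ in $X$, let $\varrho_{x_i}=\varrho(x_i,\cdot)$, and set
\[
\|v\|_{\varrho,x}=\sup_i|(d\varrho_{x_i})_x(v)|\qquad(v\in T_xX).
\]

\begin{theorem}\label{thm:norms}
If $f$ is $\varrho$-Lipschitz, then for a.e.\ $x\in U$,
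\begin{equation}\label{eq:main}
|df_x(v)|\le \lip_\varrho f(x)\,\|v\|_{\varrho,x}\qquad\text{for all }v\in T_xX.
\end{equation}
Consequently:
\begin{enumerate}
\item The seminorm $\|\cdot\|_\varrho$ is the essential supremum of each of the following families: $|df(\cdot)|$ with $f$ a $\varrho$-distance function; $|df(\cdot)|$ with $f$ $1$-Lipschitz for $\varrho$; and $|df(\cdot)|/\Lip_\varrho f$ with $f$ $\varrho$-Lipschitz, where $0/0=0$. In particular it does not depend on $(x_i)$.
\item The differential of every $\varrho$-Lipschitz function lies a.e.\ in the span of the $d\varrho_{x_i}$.
\item $\|\cdot\|_{d,x}=\|\cdot\|_x$ a.e., and $\Lip f=\lip f$ a.e.\ for every Lipschitz $f$.
\end{enumerate}
\end{theorem}

\subsection*{Metric differentiation along curves}
A \textbf{fragment} is a Lipschitz map $\ga$ from a closed set $\dom\ga\subset\R$ to $X$. As in \cite{CKS}, a pair $(\ga,t)$ is called generic if $t$ is a density point of $\dom\ga$ and a point of approximate continuity for a prescribed countable family of functions; see Definition \ref{def:generic}. A generic pair has a velocity $\ga'(t)=(\phi\circ\ga)'(t)\in T_{\ga(t)}X$.

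\begin{theorem}\label{thm:curves}
\mbox{}
\begin{enumerate}
\item If $(\ga,t)$ is generic, then as $s,s'\to t$ in $\dom\ga$,
\[
\varrho(\ga(s),\ga(s'))=\|\ga'(t)\|_\varrho\,|s-s'|+o(|s-t|+|s'-t|).
\]
\item If for a.e.\ $t\in\dom\ga$ the pair $(\ga,t)$ is generic for some chart, then
\[
\length_\varrho(\ga)=\int_{\dom\ga}\|\ga'(t)\|_\varrho\,dt.
\]
\item Let $v\in\R^N$. For a.e.\ $x\in U$ there is a generic pair with $\ga(t)=x$ and $\ga'(t)=v$. In particular, generic velocities are dense in $T_xX$ for a.e.\ $x\in U$.
\end{enumerate}
\end{theorem}

\subsection*{The structure of blow-ups}
A blow-up $(Y,q,\nu,\varphi,\hat\varrho)$ at $p$ is a pointed measured Gromov--Hausdorff limit of rescalings of $(X,p,\mu,\phi,\varrho)$; see Subsection \ref{subsec:blowup}. For $v\in T_pX$, let $\lines(v)$ be the set of curves $\ga:\R\to Y$ such that, for all $s$ and $t$,
\begin{gather*}
\varphi(\ga(t))-\varphi(\ga(s))=(t-s)v,\\
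d_Y(\ga(s),\ga(t))=|t-s|\,\|v\|_p,\qquad
\hat\varrho(\ga(s),\ga(t))=|t-s|\,\|v\|_{\varrho,p}.
\end{gather*}
A $1$-Lipschitz map $\varphi$ between pseudometric spaces is a \textbf{metric submersion} if, for every $y$ in the source and $z$ in the target, some point of $\varphi^{-1}(z)$ is as far from $y$ as $z$ is from $\varphi(y)$.

\begin{theorem}\label{thm:blowup}
For a.e.\ $p\in U$, every sequence of scales tending to $0$ has a subsequence along which a blow-up at $p$ exists. Every blow-up at $p$ has a doubling measure $\nu$ and satisfies:
\begin{enumerate}
\item The map $\varphi$ is a metric submersion from $(Y,d_Y)$ to $(T_pX,\|\cdot\|_p)$, and from $(Y,\hat\varrho)$ to $(T_pX,\|\cdot\|_{\varrho,p})$.
\item For every $v$ with $\|v\|_p=1$ there is a Radon measure $Q$ on $\lines(v)$ such that
\[
\nu=\int\mathcal H^1|_{\ga(\R)}\,dQ(\ga).
\]
That is, $\nu$ has an Alberti representation by arclength on these geodesic lines.
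\end{enumerate}
\end{theorem}

Suppose that $\varrho$ is the pullback of a metric by a Lipschitz map $F$, and that $G$ is a blow-up of $F$ formed with an ultralimit of the target. After passing to a subsequence of the scales, $\hat\varrho$ is the pullback of the metric by $G$. So $G$ maps each line in (2) to a geodesic of speed $\|v\|_{\varrho,p}$, which is the form of the theorem given in \cite[Section 8.3]{CKS}.

\subsection*{Outline of the proof}
An alternating sum of Lipschitz functions shows that $f\mapsto df$ is weakly continuous (Section \ref{sec:weak}). By duality, the divergence of a constant vector field $v$ on a compact set $K\subset U$ can then be cancelled by attaching countably many arcs to $K$. The resulting field is divergence free, so it is the velocity field of a shift-invariant measure on curves (Section \ref{sec:stationary}). Inside $K$ these curves have velocity exactly $v$, which gives Theorems \ref{thm:norms} and \ref{thm:curves} (Section \ref{sec:curves}). The measure on the arcs has density zero at almost every point of $K$. Hence the arcs disappear under blow-up, while shift invariance survives, and this gives Theorem \ref{thm:blowup} (Section \ref{sec:blowup}).

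\subsection*{Further discussion}
The proof in \cite{CKS} rests on three earlier works: the results of Bate and Speight on porosity and doubling \cite{BS}, Bate's theorem that a chart has Alberti representations in every cone of directions \cite{Bat}, and Schioppa's refinement of these representations \cite{Sch1}. It then blows up the representations, which requires selecting regular points on fragments, filling in gaps, narrowing the cones, and passing from segments to lines. Schioppa extended this procedure to Weaver derivations \cite{Sch2}; we know of no other proof of Theorem \ref{thm:blowup}(2). Bate, Eriksson-Bique and Soultanis \cite{BES} gave another approach to the density of directions, through $*$-upper gradients and an approximation theorem. The equality $\Lip f=\lip f$ is due to Cheeger \cite{Che} for PI spaces and to Schioppa \cite{Sch1} in general. None of these results is assumed here. We do not repeat the applications that \cite{CKS} derives from the theorem.

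Several of our steps come from other work. Proposition \ref{prop:weak} is known \cite[Theorem 4.1]{Sch1}, and summing functions over widely separated scales to destroy differentiability is a method of \cite{BS,Bat}. Corollary \ref{cor:BS} is a form of the theorem of \cite{BS}, and the passage from porosity to doubling goes back to \cite{MMPZ}. Section \ref{sec:stationary} follows the plan by which Bate, Caputo, Tak\'a\v{c}, Valentine and Wald \cite{BCTVW} represent metric $1$-currents: regard the boundary as an element of the Arens--Eells space, close up the current using an extra dimension, and decompose the resulting cycle. They build on \cite{AM}; see also \cite{ARB}. The decomposition of cycles is due to Smirnov \cite{Smi} and Paolini--Stepanov \cite{PS}, and we prove the case we need by the mollification argument of \cite[Theorem 8.2.1]{AGS} and \cite[Theorem 7.1]{AT}. The use of countably many distance functions is from \cite{Amb,AK}.

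Our contributions are the direct proof of Proposition \ref{prop:weak}, which needs no curves, porosity or doubling, and the blow-up argument of Section \ref{sec:blowup}, in which shift invariance reduces all the error estimates to a single inequality.

\section{Preliminaries}

\subsection{Standing assumptions}
Balls are open, and $|\cdot|$ is the Euclidean norm. After multiplying $\phi$ by a constant, we assume that it is $1$-Lipschitz.

A \textbf{piece} is a compact set $K\subset U\cap\operatorname{spt}\mu$ on which $x\mapsto\|\cdot\|_x^*$ is a continuous family of norms. For each piece there is $\la\in(0,1)$ with
\begin{equation}\label{eq:lambda}
\|\xi\|_x^*>\la\qquad(x\in K,\ |\xi|=1).
\end{equation}
Thus $|df|\le1/\la$ a.e.\ on $K$ if $f$ is $1$-Lipschitz. By Lusin's theorem, every Borel subset of $U$ is, up to a null set, a countable union of pieces. We may also require countably many given Borel functions to be continuous on each of them.

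\subsection{Fragments and generic pairs}
Fix a countable family $\Sm$ of compatible pseudometrics containing $d$ and $\varrho$, and a countable family $\C$ of bounded Borel functions. Fix also a countable family $\F$ of Lipschitz functions containing the components of $\phi$ and, for each member of $\Sm$, the distance functions from the points $x_i$. Let $V\subset U$ be the full measure set of points at which $\|\cdot\|_x^*$ is a norm and \eqref{eq:taylor} holds for all $f\in\F$. For a fragment $\ga$ put
\[
\sigma_\varrho(s)=\sup_i|(\varrho_{x_i}\circ\ga)'(s)|.
\]

\begin{definition}\label{def:generic}
The pair $(\ga,t)$ is \textbf{generic} if $t\in\dom\ga$ is a density point of $\dom\ga$, if $\ga(t)\in V$, and if the functions $(f\circ\ga)'$ for $f\in\F$, $u\circ\ga$ for $u\in\C$, and $\sigma_{\varrho'}$ for $\varrho'\in\Sm$ are all defined and approximately continuous at $t$.
\end{definition}

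Let $\ga$ be an $L$-Lipschitz fragment with domain $D$, let $f$ be $1$-Lipschitz, and let $s<t$ lie in $D$. Extending $f\circ\ga$ affinely across the gaps of $D$ gives
\begin{equation}\label{eq:ftc}
\Bigl|f(\ga(t))-f(\ga(s))-\int_{[s,t]\cap D}(f\circ\ga)'\Bigr|\le L\,\leb([s,t]\setminus D).
\end{equation}
Since $\varrho(x,y)=\sup_i|\varrho_{x_i}(x)-\varrho_{x_i}(y)|$, it follows that
\begin{equation}\label{eq:speed}
\varrho(\ga(s),\ga(t))\le\int_{[s,t]\cap D}\sigma_\varrho+C_\varrho L\,\leb([s,t]\setminus D).
\end{equation}
If $\ga(s)\in V$ and $w=(\phi\circ\ga)'(s)$ exists, then \eqref{eq:taylor} gives
\begin{equation}\label{eq:chain}
(f\circ\ga)'(s)=df_{\ga(s)}(w)\quad(f\in\F),\qquad \sigma_\varrho(s)=\|w\|_{\varrho,\ga(s)}.
\end{equation}

The $\varrho$-length of $\ga$ is the $\mathcal H^1$-measure of its image in the metric quotient of $(X,\varrho)$, counted with multiplicity. By the area formula \cite[Theorem 7]{Kir}, it equals the integral over $D$ of the metric derivative $\lim_{s\to t}\varrho(\ga(s),\ga(t))/|s-t|$.

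\subsection{Blow-ups}\label{subsec:blowup}
Given $p\in U$ and $r_n\to0$, put
\[
X_n=(X,d/r_n),\qquad \mu_n=\frac{\mu}{\mu(B(p,r_n))},\qquad \phi_n=\frac{\phi-\phi(p)}{r_n}.
\]
A \textbf{blow-up} along $(r_n)$ consists of a complete pointed metric space $(Y,q)$ with a measure $\nu$, a map $\varphi:Y\to\R^N$ and a pseudometric $\hat\varrho$, subject to the following conditions. The spaces $X_n$ and $Y$ embed isometrically in a metric space $Z$, with $p$ identified with $q$, so that $X_n\to Y$ in the Hausdorff sense on bounded sets. The measures $\mu_n$ converge to $\nu$ against bounded continuous functions with bounded support. Finally, if $y_n,y_n'\in X_n$ converge to $y,y'\in Y$, then $\phi_n(y_n)\to\varphi(y)$ and $\varrho(y_n,y_n')/r_n\to\hat\varrho(y,y')$.

\section{Weak continuity of the differential}\label{sec:weak}

\subsection{An alternating sum}
The following proposition is where we use the differentiability of \emph{all} Lipschitz functions.

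\begin{proposition}\label{prop:weak}
Let $K$ be a piece, and let $f_n:X\to\R$ be $1$-Lipschitz functions that tend to $0$ uniformly on $K$. Then $df_n\to0$ weakly in $L^2(K,\mu)$.
\end{proposition}

\begin{proof}
Truncating $f_n$ at $\pm(\sup_K|f_n|+1/n)$ does not change it near $K$, so we may assume that $f_n\to0$ uniformly on $X$. Suppose that the conclusion fails. Since $|df_n|\le1/\la$ on $K$, a subsequence of $(df_n)$ converges weakly to some $\omega\ne0$. By Mazur's lemma we may replace the $f_n$ by convex combinations of tails of this subsequence so that $df_n\to\omega$ a.e.\ on $K$. By Egorov's theorem there are $c>0$ and a compact set $A\subset K$ of positive measure on which $c\le|\omega|\le1/\la$, the convergence $df_n\to\omega$ is uniform, and for each $f_n$ the error term in \eqref{eq:taylor} is uniform in $x$.

Fix $0<\eps<\la c/8$. For $x\in A$ let $h_x(y)=\omega_x(\phi(y)-\phi(x))$, a $(1/\la)$-Lipschitz function of $y$. We choose a subsequence $g_k=f_{n_k}$ and scales $1=s_0>r_1>s_1>r_2>\cdots$ tending to $0$ such that, for $k\ge1$:
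\begin{enumerate}
\item[(a)] $\sup_X|g_k|\le2^{-k-1}\eps s_{k-1}$.
\item[(b)] $|g_k(y)-g_k(x)-h_x(y)|\le2^{-k}\eps\,d(x,y)$ whenever $x\in A$ and $d(x,y)\le r_k$.
\item[(c)] For every $x\in A$ and every $\xi$ with $|\xi|=1$, there is $y\in X$ such that $s_k<d(x,y)<r_k$ and $|\xi(\phi(y)-\phi(x))|>\la\,d(x,y)$.
\end{enumerate}
Given $s_{k-1}$, we get (a) and (b) by taking $n_k$ large and then $r_k$ small. For fixed $s_k$, the pairs $(x,\xi)$ for which (c) holds form an open subset of $A\times\{|\xi|=1\}$. By \eqref{eq:lambda} these sets exhaust this compact space as $s_k\downarrow0$, so (c) holds for small $s_k$.

Let $g=g_1-g_2+g_3-\cdots$, a bounded function. Let $\theta_k=1$ for odd $k$ and $\theta_k=0$ for even $k$. If $x\in A$ and $s_k<d(x,y)<r_k$, then using (b) for the first $k$ terms and (a) for the others,
\begin{equation}\label{eq:alt}
|g(y)-g(x)-\theta_kh_x(y)|\le\eps\,d(x,y).
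\end{equation}

The function $g$ need not be Lipschitz, but it is close to a Lipschitz function. Let $x\in A$, let $y\ne z$ be points of $X$, and put $t=\max\{d(x,y),d(x,z)\}$. Let $k\ge1$ be the least index with $s_k\le t$. For $j<k$, (b) shows that $g_j(y)-g_j(z)$ differs from $h_x(y)-h_x(z)$ by at most $2^{1-j}\eps t$. For $j>k$, (a) gives $|g_j(y)-g_j(z)|\le2^{-j}\eps t$. The remaining term $g_k$ is $1$-Lipschitz. Hence, with $M=1+1/\la+2\eps$,
\[
|g(y)-g(z)|\le(1+1/\la)\,d(y,z)+2\eps t\le M\,d(y,z)+2\eps\,d(x,y).
\]
So the $M$-Lipschitz function $\tilde g(y)=\inf_z\{g(z)+Md(y,z)\}$ satisfies
\begin{equation}\label{eq:close}
|\tilde g(y)-g(y)|\le2\eps\,d(x,y)\qquad(x\in A,\ y\in X).
\end{equation}

Now choose $x\in A$ at which $\tilde g$ is differentiable. By \eqref{eq:alt} and \eqref{eq:close}, if $k$ is large and $s_k<d(x,y)<r_k$, then
\[
\bigl|(d\tilde g_x-\theta_k\omega_x)(\phi(y)-\phi(x))\bigr|\le4\eps\,d(x,y).
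\]
By (c), $\la|d\tilde g_x-\theta_k\omega_x|\le4\eps$. Two consecutive values of $k$ give $\la|\omega_x|\le8\eps<\la c$, a contradiction.
\end{proof}

\subsection{Porosity and doubling}

\begin{corollary}\label{cor:BS}
\mbox{}
\begin{enumerate}
\item If a Lipschitz function $f$ vanishes on a piece $K$, then $df=0$ a.e.\ on $K$. In particular, for a.e.\ $x\in K$ we have $\dist(y,K)=o(d(x,y))$ as $y\to x$.
\item $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$ for a.e.\ $x\in U$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Proposition \ref{prop:weak} to a constant sequence, and then take $f=\dist(\cdot,K)$.

If (2) fails, the upper limit is infinite on a piece $K$ of positive measure. Take an open set $W\supset K$ of finite measure and $0<\delta<\mu(K)/\mu(W)$. For each $k\ge1$, the $5r$-covering lemma gives disjoint balls $B(y_j,2t_j)\subset W$ with $t_j<1/k$ such that the balls $B(y_j,10t_j)$ cover $K$ and
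\[
\mu(B(y_j,t_j))\le2^{-k}\delta\,\mu(B(y_j,2t_j)).
\]
Delete from $K$ all the balls $B(y_j,t_j)$, for all $k$. What remains is a piece $K'$ with $\mu(K')\ge\mu(K)-\delta\mu(W)>0$. Every $x\in K'$ has arbitrarily close centers $y_j$ with $0<d(x,y_j)<10\dist(y_j,K')$. This contradicts (1).
\end{proof}

Call a piece $K$ \textbf{doubling} if there is $C$ such that $\mu(B(x,2r))\le C\mu(B(x,r))<\infty$ for all $x\in K$ and $r<1/C$. By (2), countably many doubling pieces cover almost all of $U$.

\begin{lemma}\label{lem:density}
Let a doubling piece $K$ be isometrically embedded in a metric space $E$, and let $m$ be a Borel measure on $E$ that is finite on a neighborhood of $K$. Then for $\mu$-a.e.\ $p\in K$,
\[
m(B_E(p,r)\setminus K)=o\bigl(\mu(B(p,r))\bigr)\qquad(r\to0).
\]
\end{lemma}

\begin{proof}
Let $A$ be the set where the upper limit of the ratio exceeds $\eps>0$. For small $\delta$, choose disjoint balls $B_E(p_j,t_j)$ with $p_j\in A$ and $t_j<\delta$, for which the ratio exceeds $\eps$ and whose fivefold enlargements cover $A$. The outer measure of $A$ is then at most
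\[
C^3\sum_j\mu(B(p_j,t_j))\le C^3\eps^{-1}m\bigl(\{z\in E:0<\dist(z,K)<\delta\}\bigr),
\]
which tends to $0$ with $\delta$.
\end{proof}

\section{Stationary measures on curves}\label{sec:stationary}

Spaces of curves defined on $\R$ carry the topology of locally uniform convergence. A measure $P$ on such a space is \textbf{stationary with marginal $m$} if it is invariant under all shifts $\ga\mapsto\ga(\cdot+t)$ and its image under $\ga\mapsto\ga(0)$ is $m$. The aim of this section is the following result.

\begin{proposition}\label{prop:flow}
Let $K$ be a piece and let $v\in\R^N$. There are a compact metric space $E$ containing $K$ isometrically, a finite measure $m$ on $E$ with $m|_K=\mu|_K$, a constant $L$, and a stationary measure $P$ with marginal $m$ on the $L$-Lipschitz curves $\R\to E$, such that for $P$-a.e.\ $\ga$ the fragment $\ga_K=\ga|_{\ga^{-1}(K)}$ satisfies $(\phi\circ\ga_K)'=v$ almost everywhere.
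\end{proposition}

Note that $\mu(A)=\int\leb([0,1]\cap\ga^{-1}(A))\,dP(\ga)$ for Borel sets $A\subset K$. So for $v\ne0$ the fragments $\ga_K$ give an Alberti representation of $\mu|_K$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:series}
There are numbers $a_k\ge0$ and points $p_k\ne q_k$ in $K$ such that $\sum_ka_kd(p_k,q_k)<\infty$ and, for every Lipschitz function $f$,
\[
\int_Kdf(v)\,d\mu=\sum_ka_k\bigl(f(p_k)-f(q_k)\bigr).
\]
\end{lemma}

\begin{proof}
By Corollary \ref{cor:BS}(1) and McShane's extension theorem, the left side defines a linear functional $T$ on the space $H$ of Lipschitz functions on $K$ modulo constants. Let $(p_k,q_k)$ be a dense sequence among the pairs of distinct points of $K$. The map
\[
f\mapsto\Bigl(\frac{f(p_k)-f(q_k)}{d(p_k,q_k)}\Bigr)_k
\]
embeds $H$, normed by the Lipschitz constant, isometrically in $\ell^\infty=(\ell^1)^*$. By the Arzel\`a--Ascoli theorem and Proposition \ref{prop:weak}, the unit ball of $\ker T$ is weak* sequentially compact. It is therefore weak* closed, the weak* topology being metrizable on bounded sets. The Krein--\v{S}mulian theorem states that a subspace of a dual Banach space is weak* closed if its unit ball is. So $\ker T$ is weak* closed, and by the Hahn--Banach theorem $T$ is the restriction to $H$ of some $(c_k)\in\ell^1$. Put $a_k=|c_k|/d(p_k,q_k)$, and interchange $p_k$ and $q_k$ when $c_k<0$.
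\end{proof}

The second lemma is the stationary case of the superposition principle. Here $\R^\N$ has the product topology, and $\N=\{0,1,\dots\}$.

\begin{lemma}\label{lem:super}
Let $m$ be a finite Borel measure on $\R^\N$, and let $b_j$, $j\in\N$, be Borel functions with $|b_j|\le L$. Suppose that
\begin{equation}\label{eq:div}
\int\sum_jb_j\,\partial_j\Phi\,dm=0
\end{equation}
for every smooth function $\Phi$ of finitely many coordinates with bounded gradient. Then there is a stationary measure $P$ with marginal $m$ on the curves in $\R^\N$ with $L$-Lipschitz coordinates, such that $P$-a.e.\ $\ga$ satisfies $\ga_j'=b_j\circ\ga$ almost everywhere for every $j$.
\end{lemma}

\begin{proof}
We may assume that $m$ is the law of a random point $\zeta$. Let $\zeta^n\in\R^{n+1}$ be the sum of $(\zeta_0,\dots,\zeta_n)$ and an independent centered Gaussian vector with covariance $n^{-2}I$ and density $\kappa_n$. The density $\beta_n$ of $\zeta^n$ is smooth and positive. For $j\le n$ define $b^n_j$ by
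\[
\beta_n(y)\,b_j^n(y)=\int\kappa_n\bigl(y-(z_0,\dots,z_n)\bigr)\,b_j(z)\,dm(z).
\]
Equivalently, $b_j^n(\zeta^n)=\E[b_j(\zeta)\mid\zeta^n]$. The vector field $b^n$ is smooth, $|b^n_j|\le L$, and $\operatorname{div}(\beta_nb^n)=0$ by \eqref{eq:div}. Its flow is therefore complete and, by Liouville's theorem, preserves the law of $\zeta^n$. So the law $P^n$ of the orbit of $\zeta^n$ is stationary. We regard $\R^{n+1}$ as a subspace of $\R^\N$; then $\zeta^n\to\zeta$ in probability. The $P^n$ are tight by the Arzel\`a--Ascoli theorem, and a subsequence converges weakly to a stationary measure $P$ with marginal $m$.

Let $h$ be a bounded continuous function of finitely many coordinates. For large $n$, stationarity and Jensen's inequality give
\begin{align*}
\int\Bigl|\ga_j(t)-\ga_j(0)-\int_0^th(\ga(s))\,ds\Bigr|\,dP^n
&\le|t|\,\E|b_j^n(\zeta^n)-h(\zeta^n)|\\
&\le|t|\,\E|b_j(\zeta)-h(\zeta^n)|.
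\end{align*}
The integrand on the left is bounded and continuous in $\ga$. Letting $n\to\infty$, and then using the stationarity of $P$ to replace $h$ by $b_j$, we obtain
\[
\int\Bigl|\ga_j(t)-\ga_j(0)-\int_0^tb_j(\ga(s))\,ds\Bigr|\,dP\le2|t|\,\|b_j-h\|_{L^1(m)}.
\]
The functions $h$ are dense in $L^1(m)$, so the left side vanishes. Apply this for all $j$ and all rational $t$.
\end{proof}

\subsection{Closing up a vector field}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Let $z_0=0$, let $z_1,\dots,z_N$ be the components of $\phi$, and let the remaining $z_j$ be the distance functions from a dense sequence in $K$. The map $(z_j)_{j\in\N}$ embeds $K$ isometrically in $\ell^\infty$, and we identify $K$ with its image. Let $e=(1,0,0,\dots)$, and let $E$ be the sum of the closed convex hull of $K$ and the segment $[0,\diam K]\,e$. The set $E$ is norm compact, so its norm topology agrees with the topology it inherits from $\R^\N$.

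Take $a_k,p_k,q_k$ from Lemma \ref{lem:series}, let $l_k=d(p_k,q_k)$, and join $p_k$ to $q_k$ by the $1$-Lipschitz arc
\[
\alpha_k(t)=p_k+\frac t{l_k}(q_k-p_k)+\min\{t,l_k-t\}\,e\qquad(0\le t\le l_k).
\]
It lies in $E$ and meets $K$ only at its endpoints. So the finite measure $m'=\sum_ka_k(\alpha_k)_\#(dt)$ gives no mass to $K$. Put $m=\mu|_K+m'$.

On $K$ let $b_j=dz_j(v)$, so that $(b_1,\dots,b_N)=v$ and $|b_j|\le|v|/\la$. Off $K$ let $b_j$ be the density, with respect to $m'$, of the signed measure $\sum_ka_k(\alpha_k)_\#(\alpha_{k,j}'\,dt)$, where $\alpha_{k,j}$ is the $j$th coordinate of $\alpha_k$. There $|b_j|\le1$. For $\Phi$ as in \eqref{eq:div}, the function $f=\Phi(z_0,z_1,\dots)$ is Lipschitz on $X$, and the chain rule and Lemma \ref{lem:series} give
\[
\int\sum_jb_j\,\partial_j\Phi\,dm=\int_Kdf(v)\,d\mu+\sum_ka_k\bigl(f(q_k)-f(p_k)\bigr)=0.
\]
Lemma \ref{lem:super} now provides $P$, with $L=\max\{1,|v|/\la\}$. Almost every curve lies in $E$ at all rational times, hence at all times, and is $L$-Lipschitz for the norm of $\ell^\infty$. Its coordinates $1,\dots,N$ have derivative $v$ a.e.\ on $\ga^{-1}(K)$, where they equal $\phi\circ\ga$.
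\end{proof}

\section{Generic velocities and seminorms}\label{sec:curves}

Call a piece $K\subset V$ \textbf{adapted} if the differentials $df$ for $f\in\F$, the functions in $\C$, and the seminorms $\|\cdot\|_{\varrho'}$ for $\varrho'\in\Sm$ are continuous on $K$. Countably many adapted doubling pieces cover almost all of $U$.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
(1) Let $w=\ga'(t)$. By \eqref{eq:chain}, $\sigma_\varrho(t)=\|w\|_\varrho$. The function $\sigma_\varrho$ is bounded and approximately continuous at the density point $t$, so \eqref{eq:speed} gives the upper bound. For each $i$, \eqref{eq:chain} also gives
\[
\varrho(\ga(s),\ga(s'))\ge|\varrho_{x_i}(\ga(s))-\varrho_{x_i}(\ga(s'))|
=|d\varrho_{x_i}(w)|\,|s-s'|+o(|s-t|+|s'-t|).
\]
Choosing $i$ with $|d\varrho_{x_i}(w)|$ close to $\|w\|_\varrho$ gives the lower bound.

(2) This follows from (1) and the area formula.

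(3) Apply Proposition \ref{prop:flow} to $v$ and an adapted piece $K$. For every curve $\ga$, almost every point of $\ga^{-1}(K)$ is a density point of this set. By Fubini's theorem and stationarity, $0$ is a density point of $\ga^{-1}(K)$ for $P$-a.e.\ $\ga$ with $\ga(0)\in K$. Take such a curve with $(\phi\circ\ga_K)'=v$ a.e. By \eqref{eq:ftc}, $(\phi\circ\ga_K)'(0)=v$ as well. By \eqref{eq:chain}, each function in Definition \ref{def:generic} agrees, at $s=0$ and at a.e.\ $s\in\dom\ga_K$, with a continuous function of $\ga(s)\in K$. So $(\ga_K,0)$ is generic with velocity $v$. Since $P$ is inner regular and its marginal is $\mu$ on $K$, the points $\ga(0)$ obtained in this way contain a $\sigma$-compact set of full measure in $K$. For density, let $v$ range over $\Q^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
Add $f$ to $\F$. For a.e.\ $x\in U$ and every $v\in\Q^N$, there is a generic pair $(\ga,0)$ with $\ga(0)=x$ and $\ga'(0)=v$. Let $\sigma>\|v\|_{\varrho,x}$. Since $0$ is a density point, we can choose $t_r\in\dom\ga$ with $t_r/r\to1/\sigma$ as $r\to0$. Theorem \ref{thm:curves}(1) gives $\varrho(x,\ga(t_r))\le r$ for small $r$. Hence
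\[
\lip_\varrho f(x)\ge\lim_{r\to0}\frac{|f(\ga(t_r))-f(x)|}r=\frac{|df_x(v)|}\sigma.
\]
This proves \eqref{eq:main} for rational $v$, and so for all $v$.

(1) By \eqref{eq:main}, every member of the three families is a.e.\ at most $\|\cdot\|_\varrho$. Conversely, $\Lip_\varrho\varrho_{x_i}\le1$, so each family has a member that dominates $|d\varrho_{x_i}(\cdot)|$.

(2) By \eqref{eq:main}, $df_x$ vanishes on the common kernel of the $(d\varrho_{x_i})_x$.

(3) Distance functions are $1$-Lipschitz, so $\|v\|_{d,x}\le\|v\|_x$. Applying \eqref{eq:main} with $\varrho=d$ to $\xi\circ\phi$, for rational $\xi$, gives $|\xi(v)|\le\|\xi\|_x^*\|v\|_{d,x}$, and hence the opposite inequality. Finally, $\Lip f(x)=\sup_{\|v\|_x\le1}|df_x(v)|\le\lip f(x)$ by \eqref{eq:main}.
\end{proof}

\section{The geometry of blow-ups}\label{sec:blowup}

Let $K$ be an adapted doubling piece. For each $w\in\Q^N$, let $E_w$, $m_w$ and $P_w$ be given by Proposition \ref{prop:flow}. By Theorem \ref{thm:norms}(3), Corollary \ref{cor:BS} and Lemma \ref{lem:density}, almost every $p\in K$ satisfies $\|\cdot\|_{d,p}=\|\cdot\|_p$ and
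\begin{gather}
\dist(y,K)=o(d(p,y)),\qquad \mu(B(p,r)\setminus K)=o\bigl(\mu(B(p,r))\bigr),\label{eq:K}\\
m_w(B_{E_w}(p,r)\setminus K)=o\bigl(\mu(B(p,r))\bigr)\qquad\text{for all }w\in\Q^N.\label{eq:arcs}
\end{gather}
We prove Theorem \ref{thm:blowup} at each such point $p$. From now on all seminorms are evaluated at $p$.

\subsection{First properties of blow-ups}
Let $r_n\to0$, and let $K_n$ be the copy of $K$ in $X_n$. By \eqref{eq:K}, the spaces $(X_n,\mu_n)$ and $(K_n,\mu_n|_{K_n})$ have the same pointed limits. Since $K$ is doubling, the mass $\mu_n(B_{X_n}(p,R))$ is bounded for each $R$ and all large $n$, and so is the cardinality of any $\eps$-separated subset of $K_n\cap B_{X_n}(p,R)$. Gromov's compactness theorem, weak compactness of measures and the Arzel\`a--Ascoli theorem therefore give a subsequence along which a blow-up exists. In any blow-up, $Y$ is proper, and the doubling inequality on $K$ passes to the limit. So $\nu$ is doubling and has full support.

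Fix a blow-up. We replace $Z$ by $Y\cup\bigcup_nK_n$, which is proper because the $K_n$ are compact and converge to $Y$. Let $y_n,y_n'\in K_n$ converge to $y,y'\in Y$. Since $p\in V$,
\[
\bigl|(d\varrho_{x_i})_p(\varphi(y')-\varphi(y))\bigr|
=\lim_{n\to\infty}\frac{|\varrho_{x_i}(y_n')-\varrho_{x_i}(y_n)|}{r_n}\le\hat\varrho(y,y').
\]
Taking the supremum over $i$, and arguing in the same way for $d$, we get
\begin{equation}\label{eq:onelip}
\|\varphi(y')-\varphi(y)\|_\varrho\le\hat\varrho(y,y'),\qquad\|\varphi(y')-\varphi(y)\|\le d_Y(y,y').
\end{equation}

\subsection{Blowing up stationary measures}

\begin{proposition}\label{prop:limit}
For every $v\in T_pX$ there is a stationary Radon measure $\hat P$ on $\lines(v)$ with marginal $\nu$.
\end{proposition}

\begin{proof}
First let $v$ be rational, and write $E,m,P$ for $E_v,m_v,P_v$.

\emph{Step 1: the limit measure.} Let $Z^*=Z\cup\{\infty\}$ be the one-point compactification. Let $\Omega$ be $(Z^*)^\Q$ with the constant function $\infty$ removed; this is a locally compact, second countable space. To a curve $\ga$ in $E$ associate $\eta\in(Z^*)^\Q$, where $\eta(t)$ is the point $\ga(r_nt)$ of $K_n$ if $\ga(r_nt)\in K$, and $\eta(t)=\infty$ otherwise. Let $P_n$ be the image of $P/\mu(B(p,r_n))$ under this map, restricted to $\Omega$. It is invariant under rational shifts.

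For $h\in C_c(Z)$ and $t\in\Q$, the function $\eta\mapsto h(\eta(t))$, with $h(\infty)=0$, belongs to $C_c(\Omega)$, and
\[
\int h(\eta(t))\,dP_n=\int_{K_n}h\,d\mu_n\longrightarrow\int h\,d\nu.
\]
Every compact subset of $\Omega$ is covered by finitely many sets $\{h(\eta(t))>1\}$ with $h\ge0$, so the $P_n$ are locally uniformly bounded. Pass to a subsequence converging against $C_c(\Omega)$ to a Radon measure $\hat P$. It is invariant under rational shifts, and $\int h(\eta(0))\,d\hat P=\int h\,d\nu$ for $h\in C_c(Z)$.

\emph{Step 2: the limit is carried by lines.} Fix $t\in\Q$. Let $S_t$ be the set of pairs $(y,y')\in Y\times Y$ such that
\[
\varphi(y')-\varphi(y)=tv,\qquad d_Y(y,y')\le|t|\,\|v\|,\qquad\hat\varrho(y,y')\le|t|\,\|v\|_\varrho.
\]
It is closed in $Z\times Z^*$, and by \eqref{eq:onelip} both inequalities are equalities on it. We claim that $(\eta(0),\eta(t))\in S_t$ for $\hat P$-a.e.\ $\eta$ with $\eta(0)\ne\infty$.

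Fix $R,\eps>0$, and consider the curves with $\ga(0)\in K\cap B(p,Rr_n)$. Call such a curve \emph{bad} if $\ga(r_nt)\notin K$, or if it spends more than time $\eps r_n$ outside $K$ between the times $0$ and $r_nt$. Between these times it stays in $B_E(p,R'r_n)$, where $R'=R+L|t|$. Stationarity and Markov's inequality give
\begin{equation}\label{eq:bad}
P(\text{bad curves})\le\bigl(1+|t|/\eps\bigr)\,m\bigl(B_E(p,R'r_n)\setminus K\bigr).
\end{equation}
By \eqref{eq:arcs} and doubling, the right side is $o(\mu(B(p,r_n)))$. This remains true if $\eps=\eps_n$ tends to $0$ slowly enough, as we now assume. For almost every curve that is not bad, apply \eqref{eq:ftc}, \eqref{eq:speed} and \eqref{eq:chain} to $\ga_K$. Since the seminorms are continuous on $K$, the points $y=\ga(0)$ and $y'=\ga(r_nt)$ satisfy
\begin{gather*}
\phi_n(y')-\phi_n(y)=tv+o(1),\\
\frac{d(y,y')}{r_n}\le|t|\,\|v\|+o(1),\qquad\frac{\varrho(y,y')}{r_n}\le|t|\,\|v\|_\varrho+o(1),
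\end{gather*}
uniformly in $\ga$. As $n\to\infty$, these pairs stay in a bounded subset of $Z\times Z$, and all their limit points lie in $S_t$.

Now let $O\subset Z\times Z^*$ be open, with compact closure disjoint from $S_t$. Choose $R$ so that $O\subset B_Z(q,R)\times Z^*$. For large $n$ none of the above pairs lies in $O$, so $P_n\{(\eta(0),\eta(t))\in O\}\to0$ by \eqref{eq:bad}. This event is open in $\Omega$, so it is $\hat P$-null. Countably many such sets $O$ cover the complement of $S_t$, which proves the claim.

By shift invariance, for $\hat P$-a.e.\ $\eta$ and all $s,t\in\Q$, we have $(\eta(s),\eta(s+t))\in S_t$ whenever $\eta(s)\ne\infty$. Since $\eta$ is not identically $\infty$, it is the restriction to $\Q$ of an element of $\lines(v)$. Restriction embeds $\lines(v)$ homeomorphically in $\Omega$, so $\hat P$ is a measure on $\lines(v)$ with marginal $\nu$. By continuity it is invariant under all real shifts.

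\emph{Step 3: arbitrary $v$.} Choose rational vectors $v_k\to v$. The corresponding measures live on the space of $L'$-Lipschitz curves in $Y$, for a fixed $L'$. This space is locally compact, and the map $\ga\mapsto\ga(0)$ on it is proper. All the measures have marginal $\nu$, so a subsequence converges to a stationary Radon measure with marginal $\nu$. It is carried by $\lines(v)$, because any limit of curves in $\lines(v_k)$ belongs to $\lines(v)$.
\end{proof}

\subsection{Alberti representations and submersions}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
It remains to prove (1) and (2). Let $\|v\|=1$, and take $\hat P$ from Proposition \ref{prop:limit}.

(2) Choose a linear functional $\xi$ with $\xi(v)=1$, and put $\tau(\ga)=\xi(\varphi(\ga(0)))$. Shifting a curve of $\lines(v)$ by $t$ adds $t$ to $\tau$. Let $Q$ be the restriction of $\hat P$ to $\{0\le\tau<1\}$. For every Borel function $h\ge0$ on $Y$, stationarity and Fubini's theorem give
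\begin{align*}
\int\!\!\int_\R h(\ga(t))\,dt\,dQ
&=\int_\R\int h(\ga(0))\,\chi_{[0,1)}(\tau(\ga)-t)\,d\hat P\,dt\\
&=\int h(\ga(0))\,d\hat P=\int h\,d\nu.
\end{align*}
The curves are unit speed geodesics, so this is the required representation.

(1) The set $\{\ga(0):\ga\in\lines(v)\}$ is closed by the Arzel\`a--Ascoli theorem, and it has full $\nu$-measure. Since $\nu$ has full support, it is all of $Y$. Given $y\in Y$ and $z\ne\varphi(y)$, write $z-\varphi(y)=tv$ with $t>0$ and $\|v\|=1$, and choose $\ga\in\lines(v)$ with $\ga(0)=y$. Then $y'=\ga(t)$ satisfies
\[
\varphi(y')=z,\qquad d_Y(y,y')=\|z-\varphi(y)\|,\qquad\hat\varrho(y,y')=\|z-\varphi(y)\|_\varrho.
\]
Together with \eqref{eq:onelip}, this shows that $\varphi$ is a metric submersion in both senses.
\end{proof}

\begin{thebibliography}{BCTVW}

\bibitem[AM]{AM} G.~Alberti and A.~Marchese, \emph{On the structure of flat chains with finite mass}, preprint, 2023.

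\bibitem[Amb]{Amb} L.~Ambrosio, \emph{Metric space valued functions of bounded variation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{17} (1990), 439--478.

\bibitem[AGS]{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[AK]{AK} L.~Ambrosio and B.~Kirchheim, \emph{Rectifiable sets in metric and Banach spaces}, Math. Ann. \textbf{318} (2000), 527--555.

\bibitem[AT]{AT} L.~Ambrosio and D.~Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE \textbf{7} (2014), 1179--1234.

\bibitem[ARB]{ARB} A.~Arroyo-Rabasa and G.~Bouchitt\'e, \emph{Structural properties of one-dimensional metric currents: SBV-representations, connectedness and the flat chain conjecture}, arXiv:2508.08212.

\bibitem[Bat]{Bat} D.~Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. \textbf{28} (2015), 421--482.

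\bibitem[BCTVW]{BCTVW} D.~Bate, E.~Caputo, J.~Tak\'a\v{c}, P.~Valentine and P.~Wald, \emph{Structure of metric $1$-currents: approximation by normal currents and representation results}, arXiv:2508.08017.

\bibitem[BES]{BES} D.~Bate, S.~Eriksson-Bique and E.~Soultanis, \emph{Fragment-wise differentiable structures}, arXiv:2402.11284.

\bibitem[BS]{BS} D.~Bate and G.~Speight, \emph{Differentiability, porosity and doubling in metric measure spaces}, Proc. Amer. Math. Soc. \textbf{141} (2013), 971--985.

\bibitem[Che]{Che} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem[CKS]{CKS} J.~Cheeger, B.~Kleiner and A.~Schioppa, \emph{Infinitesimal structure of differentiability spaces, and metric differentiation}, Anal. Geom. Metr. Spaces \textbf{4} (2016), 104--159; arXiv:1503.07348.

\bibitem[Kei]{Kei} S.~Keith, \emph{A differentiable structure for metric measure spaces}, Adv. Math. \textbf{183} (2004), 271--315.

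\bibitem[Kir]{Kir} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem[MMPZ]{MMPZ} M.~E. Mera, M.~Mor\'an, D.~Preiss and L.~Zaj\'{\i}\v{c}ek, \emph{Porosity, $\sigma$-porosity and measures}, Nonlinearity \textbf{16} (2003), 247--255.

\bibitem[PS]{PS} E.~Paolini and E.~Stepanov, \emph{Structure of metric cycles and normal one-dimensional currents}, J. Funct. Anal. \textbf{264} (2013), 1269--1295.

\bibitem[Sch1]{Sch1} A.~Schioppa, \emph{Derivations and Alberti representations}, Adv. Math. \textbf{293} (2016), 436--528.

\bibitem[Sch2]{Sch2} A.~Schioppa, \emph{The Lip-lip equality is stable under blow-up}, Calc. Var. Partial Differential Equations \textbf{55} (2016); arXiv:1505.06363.

\bibitem[Smi]{Smi} S.~K. Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, St. Petersburg Math. J. \textbf{5} (1994), 841--867.

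\end{thebibliography}

\end{document}
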